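\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{A virial identity for the KdV Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Korotyaev and Kuksin that the non-linear part of the periodic KdV Hamiltonian is a continuous function of the actions on the octant $\ell^2_+$ and admits two-sided bounds there. We realize the actions as the masses of an equilibrium measure in the quasimomentum plane, and write the non-linear part as a double integral of an explicit kernel with values in $[0,1]$. Only finite-gap potentials are used. All the bounds improve, and the exponential one becomes polynomial.
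\end{abstract}

\maketitle

\section{Introduction and main results}

The KdV equation
$$
q_t=-q_{xxx}+6qq_x,\qquad x\in\R/\Z,\qquad \int_0^1q\,dx=0,
$$
is a Hamiltonian system with the Hamiltonian
$$
H(q)=\int_0^1\Big(\frac12\,q'(x)^2+q(x)^3\Big)dx .
$$
It has global Birkhoff coordinates \cite{KP}. Let $I=(I_n)_1^\infty$, $I_n\ge0$, be the corresponding actions, and put
$$
P_j=\sum_{n\ge1}(2\pi n)^jI_n,\qquad \|I\|_2^2=\sum_{n\ge1}I_n^2 .
$$
By the Cauchy--Schwarz inequality, $P_{-1}\le\|I\|_2/\sqrt{24}$. We write $\ell^2_+$ for the set of non-negative sequences in $\ell^2$, $\wt\ell^N_+$ for those of them which vanish for $n>N$, and $\wt\ell^\infty_+=\bigcup_N\wt\ell^N_+$.

From \cite{KP} we need only the facts which define the Hamiltonian as a function of finitely many actions:

\smallskip
{\it Each $I\in\wt\ell^\infty_+$ is the sequence of actions of a smooth real potential $q$ with zero mean. The value $H(q)=K(I)$ depends only on $I$, and $K$ is continuous on each $\wt\ell^N_+$.}
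\smallskip

The non-linear part $V$ of the Hamiltonian is defined by
$$
K(I)=P_3(I)-V(I).
$$
We prove the following sharpened form of the main theorem of Korotyaev and Kuksin \cite[Theorem 1.1]{KK}.

\begin{theorem}\label{T1}
The function $V:\wt\ell^\infty_+\to\R$ has a continuous extension to $\ell^2_+$. For every $I\in\ell^2_+$ this extension satisfies
\begin{equation}\label{E1}
\frac{3\|I\|_2^2}{1+\sqrt{P_{-1}}}\le V(I)\le 3\big(1+\sqrt{8P_{-1}}\big)\|I\|_2^2 .
\end{equation}
In particular, $V\ge0$, and $V$ vanishes only at $I=0$. If $P_1<\infty$, then also
\begin{equation}\label{E2}
V(I)\le 3P_1P_{-1}.
\end{equation}
\end{theorem}

The bounds stated in \cite{KK} are $0\le V\le8P_1P_{-1}$ and
$$
\frac{\pi}{10}\,\frac{\|I\|_2^2}{1+\sqrt{P_{-1}}}\le V\le
\Big(4^{11/2}\big(1+\sqrt{P_{-1}}\big)^{1/2}P_{-1}^2+6\pi e^{\sqrt{P_{-1}}}\|I\|_2\Big)\|I\|_2 .
$$
They follow from \eqref{E1} and \eqref{E2}, because $3(1+\sqrt8\,x)\le6\pi e^x$ for $x\ge0$.

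The proof in \cite{KK} writes $V$ as a sum of integrals over the spectral gaps of the Hill operator, and compares the action, the length and the height of each gap. It uses a priori estimates for comb mappings, the Bernstein inequality, Levin's approximation of infinite combs, and the inverse spectral theory for potentials in $H^{-1}$. Kappeler, Maspero, Molnar and Topalov \cite{KMMT} obtained the extension in another way and showed that it is real analytic; see also \cite{KM}. For this they construct Birkhoff coordinates on Fourier--Lebesgue spaces of distributions.

Our proof needs none of these tools. We spread the action $I_n$ as a measure $\mu_n$ over the $n$-th slit in the quasimomentum plane, and deduce from Cauchy's formula that
$$
V=3\sum_{n,m\ge1}\iint A_{nm}(v-v')\,d\mu_n(v)\,d\mu_m(v'),
$$
where the $A_{nm}$ are explicit rational functions with values in $[0,1]$ (Theorem \ref{T2}). The right-hand side is already quadratic in the actions. The upper bounds are read off from the kernel, and the lower bound from its diagonal. Continuity follows from an energy estimate, since $\sum\mu_n$ is an equilibrium measure.

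\medskip
{\bf Remarks.} 1) Estimate \eqref{E1} gives $V\le3\|I\|_2^2+4\|I\|_2^{5/2}$. A polynomial bound was conjectured in \cite[Section 1, Remark 4]{KK}. The two sides of \eqref{E1} are asymptotically equal as $I\to0$, so the factor $3$ is optimal in both.

2) Two auxiliary relations below are known, and we give short proofs of both. Formula \eqref{V1} is equivalent, by Fubini's theorem, to the finite-gap case of \cite[Lemma 4.1]{KK}; a derivation by residues is in \cite{KMMT}. Inequalities \eqref{hP} are due to Korotyaev \cite{K1,K2}.

3) Kargaev and Korotyaev \cite{KaK} interpret the slits as neutral conductors in a homogeneous field. Here the slits carry the charges $I_n$, and the external potential is quadratic along each slit. The symmetrization in Section 3 is the usual virial argument for a logarithmic gas. The comparison of two measures in Section 4 adapts the usual uniqueness proof for weighted equilibrium measures, see \cite{ST}. To our knowledge, identity \eqref{V2} is new.

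4) We do not treat the convexity of $V$. For it see \cite{KK,KMMT,KM} and the recent work \cite{Hu}.

\section{Quasimomentum and the KdV Hamiltonian}

In Sections 2 and 3 we fix $I\in\wt\ell^\infty_+$ and a potential $q$ with these actions. Subsections 2.1 and 2.2 list the classical facts that we use; see \cite{M,MO,KP}.

\medskip
{\bf 2.1. The Hill operator and the actions.}
Let $\Delta(\lambda)$ be half the trace of the monodromy matrix of $-y''+qy=\lambda y$. The spectrum of the Hill operator is a half-line $[\lambda_0,\infty)$ with the gaps $\gamma_n$, $n\ge1$, removed. Across a non-empty gap the function $\arcosh|\Delta|$ increases strictly from $0$ to its maximum $h_n$, and then decreases strictly to $0$. The formula of Flaschka and McLaughlin \cite{FM} for the actions, integrated by parts, reads
\begin{equation}\label{act}
I_n=\frac2\pi\int_{\gamma_n}\arcosh|\Delta(\lambda)|\,d\lambda .
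\end{equation}
Thus only finitely many gaps are non-empty. The Hamiltonian appears in the standard expansion
\begin{equation}\label{as}
\arcosh\Delta(-\varkappa^2)=\varkappa-\frac{\|q\|^2}{8\varkappa^3}+\frac{H(q)}{16\varkappa^5}+O(\varkappa^{-7}),\qquad\varkappa\to+\infty,
\end{equation}
where $\|q\|$ is the $L^2$-norm. To check the constants, recall that the left-hand side equals $\varkappa+\int_0^1r\,dx$, where $r\sim\sum_{j\ge1}r_j(2\varkappa)^{-j}$ is a periodic solution of $r'+2\varkappa r+r^2=q$. The means of $r_1,\dots,r_5$ are $0,\,0,\,-\|q\|^2,\,0,\,2H(q)$.

\medskip
{\bf 2.2. The quasimomentum.}
Write $k=u+iv$. To each non-empty gap attach the slit $\Gamma_n=[\pi n-ih_n,\pi n+ih_n]$, and let $\cK$ be the $k$-plane without the slits $\pm\Gamma_n$. The comb mapping of Marchenko and Ostrovskii is an odd univalent function $z(k)$ on $\cK$ such that $z(\bar k)=\overline{z(k)}$ and $z(k)/k\to1$ as $k\to\infty$. It maps $\cK\cap\C_+$ onto the upper half-plane $\C_+$, preserves the quadrants, and is continuous up to each side of each slit. The even function
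$$
\lambda(k)=\lambda_0+z(k)^2
$$
satisfies $\Delta(\lambda(k))=\cos k$. Its boundary values on $\Gamma_n$,
$$
\lambda(\pi n-0+iv)\le\lambda(\pi n+0+iv),\qquad|v|\le h_n,
$$
are the two solutions of $|\Delta(\lambda)|=\cosh v$ in $\overline{\gamma_n}$. In particular,
\begin{equation}\label{sign}
\Im\lambda=0\ \text{ on both sides of }\Gamma_n,\qquad v\,\Im\lambda(k)\ge0\ \text{ for }u>0 .
\end{equation}

\medskip
{\bf 2.3. The measure on the slits.}
Define a measure on $\Gamma_n$ by
$$
d\mu_n=\frac1\pi\big(\lambda(\pi n+0+iv)-\lambda(\pi n-0+iv)\big)\,dv .
$$
Put $\mu_n=0$ if $\gamma_n$ is empty, and $\mu=\sum\mu_n$. The jump of $\lambda$ in this formula is the length of the interval $\{\lambda\in\gamma_n:\arcosh|\Delta(\lambda)|>|v|\}$. So the density of $\mu_n$ is non-negative, bounded and even in $v$, and \eqref{act} says that
$$
\mu_n(\Gamma_n)=I_n .
$$

\begin{lemma}\label{L1}
For all $k\in\cK$ and all non-empty gaps $\gamma_n$,
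\begin{gather}
\lambda(k)=k^2+\frac12\int\Big(\frac1{k-w}-\frac1{k+\bar w}\Big)d\mu(w),\label{C}\\
V=24\int uv^2\,d\mu,\label{V1}\\
h_n^2\le-\lambda_0\le2P_{-1}.\label{hP}
\end{gather}
\end{lemma}

\begin{proof}
For $k=iy$, $y\to+\infty$, we have $\lambda(k)=-\varkappa^2$, where $y=\arcosh\Delta(-\varkappa^2)$. Squaring \eqref{as} and solving for $\lambda$, we find
\begin{equation}\label{La}
\lambda(k)=k^2+\frac{\|q\|^2}{4k^2}+\frac{H(q)}{8k^4}+O(k^{-6}).
\end{equation}
There are finitely many slits, so $\lambda$ has a pole at infinity and \eqref{La} is its Laurent expansion. Thus $\lambda(k)-k^2$ vanishes at infinity. Its jumps at $w\in\Gamma_n$ and at $-\bar w$ are opposite, and Cauchy's formula gives \eqref{C}.

Comparing the coefficients of $k^{-4}$ in \eqref{C} and \eqref{La}, we get
$$
H(q)=8\int(u^3-3uv^2)\,d\mu=P_3-24\int uv^2\,d\mu,
$$
which is \eqref{V1}.

At $k=0$ formula \eqref{C} gives
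$$
-\lambda_0=\int\frac{u\,d\mu}{u^2+v^2}\le\int\frac{d\mu}u=2P_{-1}.
$$
Finally, $\varphi(k)=\pi n+\sqrt{(k-\pi n)^2+h_n^2}$ maps $\C_+\setminus\Gamma_n$ onto $\C_+$, and by \eqref{La}
$$
\varphi(k)-z(k)=\frac{h_n^2+\lambda_0}{2k}+O(k^{-2}),\qquad k\to\infty .
$$
The harmonic function $\Im(\varphi-z)$ is non-negative on the boundary of $\cK\cap\C_+$ and tends to $0$ at infinity. Hence it is non-negative inside. Taking $k=iy$, $y\to+\infty$, we obtain $h_n^2+\lambda_0\le0$.
\end{proof}

\section{Estimates for finite-gap potentials}

All measures below are carried by finitely many of the lines $u=\pi n$, $n\ge1$. We denote by $\alpha_n$ the part of a measure $\alpha$ on the $n$-th line, and regard it as a measure in $v$. For a family of functions $B=(B_{nm})$ we put
$$
B[\alpha,\beta]=\sum_{n,m\ge1}\iint B_{nm}(v-v')\,d\alpha_n(v)\,d\beta_m(v').
$$
The main example is
$$
A_{nm}=a_{n-m}-a_{n+m},\qquad\text{where}\quad a_0=1,\quad a_j(t)=\frac{t^2}{\pi^2j^2+t^2}\quad(j\ne0).
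$$
The form $A$ is symmetric, and $0\le A_{nm}\le a_{n-m}\le1$.

\begin{theorem}\label{T2}
For every $I\in\wt\ell^\infty_+$,
\begin{equation}\label{V2}
V(I)=3A[\mu,\mu].
\end{equation}
\end{theorem}

\begin{proof}
Let $k=u+iv$ and $w=u'+iv'$ lie on the slits $\Gamma_n$ and $\Gamma_m$, and let $0<\ve<1$. The kernel
$$
S_\ve(k,w)=\frac12\sum_\pm\Big(\frac1{|k\pm\ve-w|^2}-\frac1{|k\pm\ve+\bar w|^2}\Big)
$$
is symmetric in $k$ and $w$. The imaginary part of \eqref{C} gives
$$
\Im\big(\lambda(k+\ve)+\lambda(k-\ve)\big)=4uv-\int(v-v')S_\ve(k,w)\,d\mu(w).
$$
Multiply this by $v$ and integrate against $d\mu(k)$. By \eqref{sign} the left-hand side tends to $0$ as $\ve\to0$. On the right, symmetry allows us to replace $v(v-v')$ by $\frac12(v-v')^2$. Hence
$$
8\int uv^2\,d\mu=\lim_{\ve\to0}\iint(v-v')^2S_\ve(k,w)\,d\mu(k)\,d\mu(w).
$$
The integrand is bounded in modulus by $1$, and tends to $A_{nm}(v-v')$ when $v\ne v'$, that is, almost everywhere. So the limit is $A[\mu,\mu]$, and \eqref{V1} yields \eqref{V2}.
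\end{proof}

\begin{lemma}\label{L2}
Estimates \eqref{E1} and \eqref{E2} hold for $I\in\wt\ell^\infty_+$.
\end{lemma}

\begin{proof}
We may assume that $I\ne0$. Since $A_{nm}\le1$, we have
$$
V\le3\Big(\sum I_n\Big)^2\le3P_1P_{-1},
$$
which is \eqref{E2}.

Next, put $b=\sqrt{8P_{-1}}$. By \eqref{hP}, $|v-v'|\le b$ on the slits. Therefore
$$
\frac V3\le\sum_{n,m}a_{n-m}(b)I_nI_m\le\|I\|_2^2\sum_{j\in\Z}a_j(b)
\le\|I\|_2^2\Big(1+\int_\R\frac{b^2\,dx}{\pi^2x^2+b^2}\Big).
$$
The integral equals $b$, and the upper bound in \eqref{E1} follows.

For the lower bound put $X=\|I\|_2^2$ and $Y=V/3$. The measure $\sigma=\sum_n\mu_n\otimes\mu_n$ has mass $X$. Let $f=A_{nn}(v-v')$ on $\Gamma_n\times\Gamma_n$. Dropping the terms with $n\ne m$ in \eqref{V2}, we get $\int f\,d\sigma\le Y$. On the other hand, $1/A_{nn}(t)=1+t^2/(2\pi n)^2$. Since $\mu_n$ is even and $I_n\le2\pi nP_{-1}$,
$$
\int\frac{d\sigma}f=X+\sum_n\frac{2I_n}{(2\pi n)^2}\int v^2\,d\mu_n
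\le X+P_{-1}\int\frac{v^2}u\,d\mu\le X+P_{-1}Y,
$$
where the last step uses \eqref{V1} and $u\ge1$. The Cauchy--Schwarz inequality now gives $X^2\le Y(X+P_{-1}Y)$. So either $X\le Y$, or $(X-Y)^2\le X(X-Y)\le P_{-1}Y^2$. In both cases $X\le(1+\sqrt{P_{-1}})Y$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

It remains to extend $V$ to $\ell^2_+$. We use the Green function of the half-plane $u>0$ and its potentials:
$$
G(k,w)=\log\Big|\frac{k+\bar w}{k-w}\Big|,\qquad U^\eta(k)=\int G(k,w)\,d\eta(w).
$$
Let $\eta$ be a signed measure with bounded density on finitely many segments in this half-plane. Then $U^\eta$ is continuous, its gradient is square integrable, and Green's formula
\begin{equation}\label{Gr}
2\pi\int F\,d\eta=\iint_{u>0}\nabla F\cdot\nabla U^\eta\,du\,dv
\end{equation}
holds both for $F\in C_0^\infty(\{u>0\})$ and for $F=U^\eta$; see \cite[Chapter I]{L}.

\begin{lemma}\label{L3}
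The restriction of $W^\mu=2uv^2+U^\mu$ to the line $u=\pi n$ attains its minimum at every point of $\Gamma_n$.
\end{lemma}

\begin{proof}
By \eqref{C}, $\partial_vW^\mu=2\Im\lambda$ off the slits. Integrating along the line $u=\pi n+\ve$ and letting $\ve\downarrow0$, we get
$$
W^\mu(\pi n+iv)-W^\mu(\pi n)=2\int_0^v\Im\lambda(\pi n+0+is)\,ds .
$$
By \eqref{sign} the right-hand side is non-negative, and it vanishes for $|v|\le h_n$.
\end{proof}

Let $\Pi_NI=(I_1,\dots,I_N,0,0,\dots)$.

\begin{lemma}\label{L4}
Let $I\in\wt\ell^\infty_+$, $\|I\|_2\le R$ and $N\ge1$. Then
\begin{equation}\label{tr}
|V(I)-V(\Pi_NI)|\le C\|I-\Pi_NI\|_2 .
\end{equation}
Here and below $C$ denotes constants which depend only on $R$.
\end{lemma}

\begin{proof}
Put $\delta=\|I-\Pi_NI\|_2$. Let $\mu$ and $\nu$ be the measures of two potentials with the actions $I$ and $\Pi_NI$. By \eqref{hP} both are supported in the strip $|v|\le h$, where $h=\sqrt R$. Write
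$$
\mu-\nu=\eta+\xi,\qquad\eta=\sum_{n\le N}(\mu_n-\nu_n),\qquad\xi=\sum_{n>N}\mu_n .
$$
Each $\eta_n$ has total mass zero. Let $D$ be the norm of $\nabla U^\eta$ in $L^2(\{u>0\})$.

We first show that $D$ controls the forms $B[\eta,\cdot\,]$. Let the functions $B_{nm}$ be smooth and satisfy
\begin{equation}\label{B}
|B_{nm}(t)|+|B_{nm}'(t)|\le\frac C{1+(n-m)^2},\qquad|t|\le2h+1 .
\end{equation}
Let $\rho\ge0$ be a measure in the strip $|v|\le h$, and let $r_m$ be the mass of $\rho_m$. By Young's inequality for sequences, the functions $f_n(v)=\sum_m\int B_{nm}(v-v')\,d\rho_m(v')$ satisfy
$$
\sum_n\|f_n\|^2_{C^1[-h-1,h+1]}\le C\|r\|_2^2 .
$$
Fix a smooth function $\chi(u,v)$, supported in $|u|<1$, $|v|<h+1$, with $\chi(0,v)=1$ for $|v|\le h$. The terms of $F=\sum_{n\le N}\chi(u-\pi n,v)f_n(v)$ have disjoint supports, so $\|\nabla F\|_{L^2}\le C\|r\|_2$. Since $B[\eta,\rho]=\int F\,d\eta$, formula \eqref{Gr} gives
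\begin{equation}\label{dual}
|B[\eta,\rho]|\le CD\|r\|_2 .
\end{equation}

Next we show that $D\le C\delta$. For $n\le N$ the measures $\mu_n$ and $\nu_n$ lie on the same line and have the same mass. Lemma \ref{L3}, applied to $\mu$ and to $\nu$, therefore gives
$$
\int W^\mu\,d\eta\le0\le\int W^\nu\,d\eta .
$$
Since $W^\mu-W^\nu=U^\eta+U^\xi$, we obtain from \eqref{Gr}
$$
\frac{D^2}{2\pi}=\int U^\eta\,d\eta\le-\int U^\xi\,d\eta=B[\eta,\xi],
$$
where $B_{nn}=0$ and $B_{nm}(t)=G(\pi n,\pi m)-G(\pi n+it,\pi m)$ for $n\ne m$. Indeed, only pairs $n\le N<m$ occur here, and the constants $G(\pi n,\pi m)$ contribute nothing because $\eta_n$ has mass zero. For $n\ne m$ we have
$$
B_{nm}(0)=0,\qquad|B'_{nm}(t)|=\frac{A_{nm}(t)}{|t|}\le\frac{|t|}{\pi^2(n-m)^2},
$$
so \eqref{B} holds. Now \eqref{dual} gives $D^2\le CD\delta$, as required.

Finally, the family $A$ also satisfies \eqref{B}, since $a_j(t)+|a_j'(t)|\le(t^2+2|t|)/(\pi j)^2$ for $j\ne0$. By Theorem \ref{T2} and the symmetry of $A$,
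$$
V(I)-V(\Pi_NI)=3A[\eta,\mu+\nu]+3A[\xi,\mu+\nu].
$$
By \eqref{dual} the first term is bounded in modulus by $CD\le C\delta$. The second is non-negative and does not exceed
$$
C\sum_{n>N}\sum_{m\ge1}\frac{I_nI_m}{1+(n-m)^2}\le C\delta .
$$
This proves \eqref{tr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $I\in\ell^2_+$ and $\|I\|_2\le R$. Lemma \ref{L4}, applied to $\Pi_MI$ with $M>N$, gives
$$
|V(\Pi_MI)-V(\Pi_NI)|\le C\|I-\Pi_NI\|_2 .
$$
Hence the limit $V(I)=\lim_{M\to\infty}V(\Pi_MI)$ exists. It extends $V$ to $\ell^2_+$, and the extension still satisfies \eqref{tr}. Estimates \eqref{E1} and \eqref{E2} hold for $\Pi_MI$ by Lemma \ref{L2}, and they pass to the limit.

Let $I^s\to I$ in $\ell^2_+$, and take $R\ge\sup_s\|I^s\|_2$. For fixed $N$ we have $V(\Pi_NI^s)\to V(\Pi_NI)$, because $V$ is continuous on $\wt\ell^N_+$. So by \eqref{tr}
$$
\limsup_{s\to\infty}|V(I^s)-V(I)|\le2C\|I-\Pi_NI\|_2 .
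$$
Letting $N\to\infty$, we conclude that $V$ is continuous on $\ell^2_+$.
\end{proof}

\end{document}
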